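\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\qfor}{\mathcal{Q}^{-\infty}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
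\newcommand{\spinc}{\ensuremath{\mathrm{spin}^c}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Formal Geometric Quantization \\
Functoriality when the restricted moment map is not proper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $K$ be a compact Lie group acting on a manifold $M$, and let $\E$ be a graded
equivariant Clifford bundle on $M$, for instance a $\spinc$ bundle. If $M$ is compact,
the Dirac operator of $\E$ has an index in $R(K)$, and this index plainly commutes with
restriction to subgroups.

If $M$ is not compact, one also needs a moment map $\Phi:M\to\kk^*\simeq\kk$ for $\E$.
The notion is made precise in Definition \ref{def:moment}. It includes the Kostant map of
a connection on the determinant of a $\spinc$ bundle, and the moment map of a prequantized
Hamiltonian manifold. When $\Phi$ is proper, deforming the Dirac symbol by the Kirwan
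vector field $m\mapsto-\Phi(m)\cdot m$ produces the formal geometric quantization
$$
\qfor_K(M,\E)\in\hat R(K)
$$
\cite{P11,MZ,HS}. The deformation depends on the group, so compatibility with restriction
is no longer obvious.

Let $H\subset K$ be a closed subgroup, and let $\Phi_H$ be the component of $\Phi$ in
$\h$. Put
$$
Z_H=\{m\in M:\ \Phi_H(m)\cdot m=0\},\qquad Z_H^r=Z_H\cap\{|\Phi_H|\le r\}.
$$
If $Z_H^r$ is compact, it carries a localized index $\Q_H(M,\E,\Phi_H,Z_H^r)\in\hat R(H)$.
If all the $Z_H^r$ are compact, these indices converge as $r\to\infty$, and the limit is
$\qfor_H(M,\E)$. This is the case when $\Phi_H$ is proper. It is also the case whenever
$Z_H$ is compact, which is the setting of Vergne's conjecture \cite{V}.

We show that nothing more has to be asked of $\Phi_H$.

\begin{theo}\label{theo:intro}
Assume that $\Phi$ is proper, and let $H$ be any closed subgroup of $K$.
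\begin{itemize}
\item[(1)] If $Z_H^r$ is compact for every $r$, then $\qfor_K(M,\E)$ is $H$-admissible and
$$\qfor_K(M,\E)|_H=\qfor_H(M,\E).$$
\item[(2)] There is a constant $c_*$, independent of $H$, with the following property. Let
$W\in\widehat H$, and suppose that $Z_H^r$ is compact for a single $r>\|W\|+c_*$. Then $W$
has finite multiplicity in $\qfor_K(M,\E)$, and
$$
\big[W:\qfor_K(M,\E)|_H\big]=\big[W:\Q_H(M,\E,\Phi_H,Z_H^r)\big].
$$
\end{itemize}
\end{theo}

The closest earlier result is due to Paradan \cite{P18}. It is statement (1) under three
further assumptions: $\Phi_H$ is proper on all of $M$, the groups $K$ and $H$ are
connected, and $\E$ is a $\spinc$ bundle. The Hamiltonian case, again with $\Phi_H$
proper, is treated in \cite{P09,MZ}, and semi-classical proofs of these results are given
in \cite{PV18,LPV}. Theorem \ref{theo:intro} removes the three assumptions, and (2)
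computes multiplicities even when $\qfor_K(M,\E)$ is not $H$-admissible. The remaining
hypothesis cannot be relaxed in the same way: the formula may fail if $\Phi$ is not proper,
even when $Z_K$ and $Z_H$ are both compact (Example \ref{ex:sharp}).

The proof uses neither the $[Q,R]=0$ theorem nor the multiplicativity theorem of Hochs and
Song \cite{HS}. Its main tool is the non-abelian localization formula of Paradan and Vergne
\cite{P01,PV19}. We first treat the case where $\h$ is an ideal, by an induction over walls
in the spirit of Guillemin--Kalkman \cite{GK}, combined with a change of moment map
modelled on one in \cite{HS}. The general case is then reduced to that of an ideal by means
of an auxiliary manifold. Its construction borrows two known devices: passing to the maximal
torus through a Bott element pulled back by $\Phi$ \cite{P01,LS}, and an extra torus action
as in symplectic implosion \cite{GJS}.

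\begin{center}\bf Notations\end{center}

\begin{itemize}
\item Groups are compact Lie groups. Neither groups nor manifolds need be connected, and
$G_0$ is the identity component of $G$. An invariant scalar product identifies $\g^*$ with
$\g$. The space of $G$-fixed elements of $\g$ is $\g^G$.

\item For $X\in\g$ we put $X_M(m)=-X\cdot m$ and $M^X=\{X_M=0\}$. On an equivariant bundle
over $M^X$, the \emph{weights} of $X$ are the eigenvalues of $-i\Lc(X)$, where $\Lc(X)$ is
the infinitesimal action on the fibres.

\item $\hat R(G)$ is the group of formal sums $Q=\sum_{\pi\in\widehat G}[\pi:Q]\,\pi$ with
integer coefficients. Limits are taken coefficientwise. The map
$\Ind_L^G:\hat R(L)\to\hat R(G)$ is the transpose of restriction. Graded modules are
regarded as virtual modules, and tensor products are graded.

\item For a unitary module $\pi$, we write $\|\pi\|$ for the supremum of $\|\pi(X)\|$ over
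$X\in\g$ with $|X|\le1$, and $\|\pi\|_\h$ for the same supremum over a subspace $\h$. We set
$c_G=\|\bigwedge\g_\C\|$. This constant does not increase on passing to a subgroup.

\item We fix a maximal torus $T\subset K_0$ and positive roots, with half-sum $\rho$. For
$\pi\in\widehat K$ let $\Oc_\pi=K(\lambda+\rho)$, where $\lambda$ is the highest weight of
any constituent of $\pi|_{K_0}$. The \emph{blocks} of $Q\in\hat R(K)$ are the finite sums
$Q_\Oc=\sum_{\Oc_\pi=\Oc}[\pi:Q]\,\pi$.

\item We say that $W\in\widehat H$ has \emph{finite multiplicity} in $Q$ if only finitely
many of the integers $[W:Q_\Oc|_H]$ are non-zero. Their sum is then $[W:Q|_H]$. If this
holds for every $W$, then $Q$ is \emph{$H$-admissible}. For connected $K$ a block is a
multiple of one irreducible module, so these are the usual notions. For disconnected $K$,
see Proposition \ref{prop:strong} and Example \ref{ex:blocks}.
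\end{itemize}

\section{Non-abelian localization for Clifford bundles}

Let $M$ be a Riemannian $G$-manifold. A Clifford bundle is a graded Hermitian $G$-bundle
$\E$ with an equivariant action of $TM$ by odd skew-adjoint operators such that
$\cl(v)^2=-|v|^2$. In the proofs we need to let $\E$ carry a \emph{potential}: an odd
self-adjoint equivariant endomorphism $b$ which anticommutes with every $\cl(v)$ and is
invertible outside a given closed invariant set $C$, called the \emph{support}. In Theorem
\ref{theo:intro} we have $b=0$ and $C=M$.

To a smooth equivariant map $\psi:M\to\g$ we attach the vector field
$\kappa_\psi(m)=-\psi(m)\cdot m$, the sets
$$
Z_\psi=C\cap\{\kappa_\psi=0\},\qquad Z_\psi^r=Z_\psi\cap\{|\psi|\le r\},
$$
and the symbol
$$
\sigma_\psi(m,v)=i\,\cl(v-\kappa_\psi(m))+b(m):\ \E_m^+\to\E_m^- .
$$
Let $T_GM$ be the set of vectors orthogonal to the orbits. As $\kappa_\psi$ is tangent to
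the orbits, $\sigma_\psi$ is invertible on $T_GM$ outside $Z_\psi$. A \emph{component} of
$Z_\psi$ is an invariant subset that is open and closed in $Z_\psi$. Near a compact
component $Z$ the symbol is transversally elliptic, and we denote its index by
$\Q_G(M,\E,\psi,Z)\in\hat R(G)$.

We use the following standard properties of this index \cite{A,P01,PV19}.

\begin{itemize}
\item[(P1)] \emph{Excision and homotopy.} The index is additive in $Z$ and depends only on
the data near $Z$. It is constant along a family of symbols that are invertible on $T_GM$
outside a fixed compact set. In particular it does not depend on the metric. Also, if $U$
is open and invariant, $\overline U\cap C$ is compact, and $\psi_s$ is a path with
$Z_{\psi_s}\cap\partial U=\emptyset$, then $\Q_G(M,\E,\psi_s,Z_{\psi_s}\cap U)$ is
independent of $s$.

\item[(P2)] \emph{Restriction.} Suppose that $\psi$ takes its values in the Lie algebra of a
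closed normal subgroup of $G$ contained in a closed subgroup $H$. Then each $W\in\widehat H$
is contained in only finitely many of the $\pi$ that occur in $\Q_G(M,\E,\psi,Z)$, and the
restriction of this index to $H$ is $\Q_H(M,\E,\psi,Z)$.

\item[(P3)] \emph{Products.} For $G_1\times G_2$ acting on $M_1\times M_2$, the index of a
product symbol is the exterior product of the indices. The product with an elliptic symbol on
a compact $G$-manifold multiplies the $G$-index by the index of that symbol.

\item[(P4)] \emph{Induction.} If $M=G\times_LY$ and $\psi(Y)\subset\mathfrak l$, then
$$\Q_G(M,\E,\psi,GZ)=\Ind_L^G\,\Q_L(Y,\E|_Y,\psi,Z).$$

\item[(P5)] \emph{Vector bundles.} Let $\N\to B$ be a Hermitian $G$-bundle, and let
$\beta\in\g^G$ act trivially on $B$ and with positive weights on $\N$. Let $\sigma$ be a
transversally elliptic symbol on $B$. Its product with the fibrewise symbol
$i\,\cl(w+\beta\cdot v)$ on $\bigwedge\overline\N$ (where $v\in\N$ and $w$ is vertical) is
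transversally elliptic on $\N$, with index
$\sum_{k\ge0}\mathrm{Index}(\sigma\otimes\Sym^k\N)$.
\end{itemize}

For $X\in\g$, let $\N_X$ be the normal bundle of $M^X$, with the complex structure for which
the weights of $X$ are positive. There is a unique Clifford bundle $\dd_X\E$ on $M^X$ with
$$
\E|_{M^X}\simeq{\textstyle\bigwedge}\overline{\N_X}\otimes\dd_X\E .
$$
It inherits a potential, with support $C\cap M^X$. For $\beta\in\g$ and $k\geq 0$ we put
$$
\E_{\beta,k}=\dd_\beta\E\otimes\Sym^k\N_\beta\otimes{\textstyle\bigwedge}(\g/\g_\beta)_\C .
$$
These bundles do not depend on $\psi$. By equivariance, $\psi(M^\beta)\subset\g_\beta$.

\begin{theo}[\cite{P01}, {\cite[Section 8]{PV19}}]\label{theo:loc}
Let $Z'\subset M^\beta\cap\psi^{-1}(\beta)$ be a compact $G_\beta$-invariant set such that
$GZ'$ is a component of $Z_\psi$. Then
$$
\Q_G(M,\E,\psi,GZ')=\sum_{k\ge0}\Ind_{G_\beta}^G\,
\Q_{G_\beta}(M^\beta,\E_{\beta,k},\psi-\beta,Z').
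$$
\end{theo}

\begin{proof}
We recall the argument, to make clear that the potential is harmless. On $M^\beta$ the maps
$\psi$ and $\psi-\beta$ define the same vector field.

Suppose first that $\beta\in\g^G$. By (P1) we may work in $\N_\beta$, with the metric given
by an invariant connection and with $\E$ pulled back from $M^\beta$. The vertical part of
$X\cdot v$ is $a(X)v$, where $a(X)$ is an endomorphism of $\N_\beta$, linear in $X$, and
$a(\beta)=\Lc(\beta)$. Near $Z'$ the map $\psi$ is so close to $\beta$ that
$(a(\psi)v,\Lc(\beta)v)>0$ for $v\ne0$. Replace $\psi(v)$ and $b(v)$ by $\psi(sv)$ and
$b(sv)$, with $s$ going from $1$ to $0$. Then move $a(\psi)v$ linearly to $\Lc(\beta)v$.
Throughout, a characteristic vector orthogonal to $\beta\cdot v$ must lie over $v=0$, where
nothing changes. The final symbol is the one in (P5), and the formula follows.

In general, let $Y$ be the inverse image under $\psi$ of a small ball around $\beta$ in
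$\g_\beta$. Then $G\times_{G_\beta}Y$ is a neighbourhood of $GZ'$, and $Y^\beta$ is open in
$M^\beta$. Apply (P4), and then the first case to $Y$. Let $\mathfrak r$ be $\g/\g_\beta$ with
the complex structure defined by $\beta$, and let $\N'$ be the normal bundle of $Y^\beta$ in
$Y$. Then $\N_\beta=\N'\oplus\mathfrak r$, so
$\dd_\beta(\E|_Y)=\bigwedge\overline{\mathfrak r}\otimes\dd_\beta\E$ and, as virtual bundles,
$\Sym\,\N'=\Sym\,\N_\beta\otimes\bigwedge\mathfrak r$. Finally
$\bigwedge\mathfrak r\otimes\bigwedge\overline{\mathfrak r}=\bigwedge(\g/\g_\beta)_\C$.
\end{proof}

\section{Formal geometric quantization of Clifford bundles}

\begin{defi}\label{def:moment}
$\bullet$ A smooth equivariant map $\Phi:M\to\g$ is an \emph{abstract moment map} \cite{K} if
$\langle\Phi,X\rangle$ is locally constant on $M^X$ for every $X\in\g$.

$\bullet$ It is a \emph{moment map for $\E$}, of \emph{defect} $c\ge0$, if moreover, for every
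$X\in\g$ and $m\in M^X$, the weights of $X$ on $(\dd_X\E)_m$ are at least
$\langle\Phi(m),X\rangle-c|X|$.
\end{defi}

The second condition is a variant of the $\Phi$-positivity of \cite{PV19}. Both conditions
pass to subgroups and to products. Here are the main examples.

\begin{itemize}
\item Let $\mathcal S$ be a $\spinc$ bundle, and define $\Phi$ by
$\Lc(X)-\nabla_{X_M}=2i\langle\Phi,X\rangle$, where $\nabla$ is an invariant Hermitian
connection on $\det\mathcal S$. Since
$\det(\dd_X\mathcal S)=\det\mathcal S\otimes\det\N_X$, the weight of $X$ on $\dd_X\mathcal S$ is
$\langle\Phi,X\rangle$ plus half the sum of the weights on $\N_X$. So the defect is $0$. This is
the setting of \cite{HS,P18}.

\item Let $\E$ be the Dolbeault bundle of an invariant almost complex structure, or the de Rham
or signature bundle, twisted by a bundle $\mathcal V$. The weights on $\dd_X\E$ are at least the
lowest weight on $\mathcal V$. So if $\mathcal V$ is a line bundle, its Kostant map has defect
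$0$. This covers prequantized Hamiltonian manifolds.

\item Twisting by a bundle on which the weights of each $X$ are bounded by $c'|X|$ raises the
defect by at most $c'$.
\end{itemize}

In the rest of this section $\psi=A\Phi$, where $A$ is an equivariant symmetric endomorphism of
$\g$ with $0\le A\le1$. We write
$$
Z_\beta(\psi)=Z_\psi\cap\psi^{-1}(G\beta)=G\big(C\cap M^\beta\cap\psi^{-1}(\beta)\big).
$$
Sums over $\beta$ are always taken over representatives of the adjoint orbits.

\begin{lem}\label{lem:finite}
If $\Phi$ is an abstract moment map, a compact subset of $M$ meets only finitely many of the sets
$Z_\beta(\psi)$. Hence $Z_\beta(\psi)$ and $Z_\psi^r$ are components of $Z_\psi$.
\end{lem}

\begin{proof}
We may assume that the compact set is invariant. It is then enough to look at its points
$m\in Z_\psi$ with $\psi(m)$ in a fixed Cartan subalgebra $\mathfrak a$. For such a point,
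$\psi(m)$ belongs to the stabilizer $\mathfrak a_m$. Only finitely many subalgebras
$\s=\mathfrak a_m$ occur, and only finitely many connected components of each $M^\s$ are met.
Suppose that $m$ and $m'$ have the same stabilizer $\s$ and lie in the same connected component
of $M^\s$. Put $u=\Phi(m)-\Phi(m')$. Then $Au\in\s$, so $\langle u,Au\rangle=0$. Thus $Au=0$,
that is, $\psi(m)=\psi(m')$.
\end{proof}

\begin{lem}\label{lem:estimate}
Let $\Phi$ be a moment map for $\E$ of defect $c$, and let $Z\subset Z_\beta(\psi)$ be a compact
component. If $\pi$ occurs in $\Q_G(M,\E,\psi,Z)$, there is $m\in Z$ with $\psi(m)=\beta$ and
$$
|\beta|^2\le\langle\Phi(m),\beta\rangle\le(c+c_G)|\beta|+\|\pi(\beta)\|.
$$
In particular $|\beta|\le c+c_G+\|\pi\|$.
\end{lem}

\begin{proof}
The first inequality holds because $A^2\le A$. Put $Z'=Z\cap\psi^{-1}(\beta)$. By Theorem
\ref{theo:loc}, some weight $w$ of $\beta$ on $\pi$ also occurs in one of the indices
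$\Q_{G_\beta}(M^\beta,\E_{\beta,k},\psi-\beta,Z')$. Now $\beta$ is fixed by $G_\beta$ and acts
trivially on $M^\beta$, so the symbol splits according to the weights of $\beta$. Hence $w$ is a
weight on the fibre of $\E_{\beta,k}$ at some $m\in Z'$. The weights on $\Sym^k\N_\beta$ are
non-negative, so $w\ge\langle\Phi(m),\beta\rangle-c|\beta|-c_G|\beta|$.
\end{proof}

\begin{defi}
Suppose that $\Phi$ is a moment map for $\E$ and that $Z_\psi^r$ is compact for all $r$. We set
$$
\qfor_G(M,\E,\psi)=\sum_\beta\Q_G(M,\E,\psi,Z_\beta(\psi))
=\lim_{r\to\infty}\Q_G(M,\E,\psi,Z_\psi^r).
$$
\end{defi}

The series converges by the two lemmas. In the introduction, $\qfor_K(M,\E)$ and $\qfor_H(M,\E)$
stand for $\qfor_K(M,\E,\Phi)$ and $\qfor_H(M,\E,\Phi_H)$. For a $\spinc$ bundle with proper
moment map this is the definition used in \cite{HS,P18}. For compact $M$ it gives the ordinary
index, by (P1).

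\section{Functoriality relative to an ideal}

In this section $\h\subset\g$ is a $G$-invariant subspace, and $p:\g\to\h$ is the orthogonal
projection. Thus $p\Phi$ is $G$-equivariant whenever $\Phi$ is. Our aim is the following result.

\begin{theo}\label{theo:ideal}
Let $\Phi$ be a moment map for $\E$, of defect $c$, which is proper on $C$. Let
$\pi\in\widehat G$, and suppose that $Z^r_{p\Phi}$ is compact for some $r>c+c_G+\|\pi\|_\h$. Then
$$
\big[\pi:\qfor_G(M,\E,\Phi)\big]=\big[\pi:\Q_G(M,\E,p\Phi,Z^r_{p\Phi})\big].
$$
\end{theo}

We will replace $\Phi$ by a map $\Phi'$ such that $p\Phi'$ is proper over the ball of radius $r$.
The segment from $\Phi$ to $\Phi'$ need not be a proper homotopy, so we compare the two maps wall
by wall.

\subsection{Crossing walls}

Fix $r>0$, and let $\Omega=\{\xi\in\g:|p\xi|<r\}$. Two abstract moment maps $\Phi$ and $\Phi'$ are
called \emph{$r$-equivalent} if:
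\begin{itemize}
\item[(a)] $\langle\Phi-\Phi',X\rangle=0$ on $M^X$, for every $X\in\g$;
\item[(b)] $C\cap\Phi^{-1}(B)$ and $C\cap\Phi'^{-1}(B)$ are compact for every compact
$B\subset\Omega$;
\item[(c)] $\Phi=\Phi'$ in a neighbourhood of $Z^r_{p\Phi}\cup Z^r_{p\Phi'}$.
\end{itemize}
For any $\beta\in\g$, the projection $p$ preserves $\g_\beta$, and the restrictions of $\Phi$ and
$\Phi'$ to $M^\beta$ are $r$-equivalent for the group $G_\beta$ and the subspace
$\h\cap\g_\beta$.

\begin{prop}\label{prop:walls}
Let $\Phi$ and $\Phi'$ be $r$-equivalent. For every Clifford bundle $\E$ with support $C$ and
every $\beta\in\Omega$,
$$
\Q_G(M,\E,\Phi,Z_\beta(\Phi))=\Q_G(M,\E,\Phi',Z_\beta(\Phi')).
$$
\end{prop}

\begin{proof}
For $\xi\in\g^G$, the map $\Phi-\xi$ is an abstract moment map. If $\xi+\beta\in\Omega$, put
$$
I_\beta(\Phi,\xi)=\Q_G\big(M,\E,\Phi-\xi,Z_\beta(\Phi-\xi)\big).
$$
In particular $I_0(\Phi,\xi)$ is the index localized on $C\cap\Phi^{-1}(\xi)$. Consider the
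statement
$$
(\ast)\qquad I_0(\Phi,\xi)=I_0(\Phi',\xi)\quad
\text{for all $\E$ and all }\xi\in\g^G\cap\Omega .
$$
Theorem \ref{theo:loc} expresses $I_\beta(\Phi,\xi)$ through the indices $I_0(\Phi,\xi+\beta)$
of the bundles $\E_{\beta,k}$ on the $G_\beta$-manifold $M^\beta$. The same bundles appear for
$\Phi'$. Therefore
\begin{equation}\label{eq:descent}
(\ast)\text{ for }(G_\beta,M^\beta)\quad\Longrightarrow\quad
I_\beta(\Phi,\xi)=I_\beta(\Phi',\xi).
\end{equation}
Taking $\xi=0$, we see that it suffices to prove $(\ast)$ in general. We argue by induction on
$(\dim M,\dim G,|G/G_0|)$, ordered lexicographically.

By additivity we may assume that $M/G$ is connected. Let
$$
\s=\{X\in\g^G:\ X_M\equiv0\}.
$$
For $X\in\s$, the function $\langle\Phi,X\rangle$ is invariant and locally constant, hence
constant. By (a) it equals $\langle\Phi',X\rangle$. So the set
$$
\mathcal A=\{\xi\in\g^G:\ \Phi(m)-\xi\perp\s\ \text{ for all }m\in M\}
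$$
is an affine space with direction $\g^G\cap\s^\perp$, and it is unchanged if $\Phi$ is replaced by
$\Phi'$. For $\xi\notin\mathcal A$ both sides of $(\ast)$ vanish. It remains to study
$$
\delta(\xi)=I_0(\Phi,\xi)-I_0(\Phi',\xi)
$$
on the convex set $\mathcal A\cap\Omega$, which we may assume to be non-empty.

\medskip
\emph{The function $\delta$ is locally constant.} Let $\xi_0\in\mathcal A\cap\Omega$. By (b) and
Lemma \ref{lem:finite}, there is $\epsilon>0$ such that the closed ball of centre $\xi_0$ and
radius $\epsilon$ lies in $\Omega$, and
$$
Z^\epsilon_{\Phi-\xi_0}=C\cap\Phi^{-1}(\xi_0),\qquad
Z^\epsilon_{\Phi'-\xi_0}=C\cap\Phi'^{-1}(\xi_0).
$$
Let $\xi\in\mathcal A$ be close to $\xi_0$. Apply (P1) to $U=\{|\Phi-\xi_0|<\epsilon\}$ and to the
segment from $\Phi-\xi_0$ to $\Phi-\xi$. This gives the finite sum
\begin{equation}\label{eq:wall}
I_0(\Phi,\xi_0)=I_0(\Phi,\xi)+\sum_{\beta\ne0,\ |\xi+\beta-\xi_0|<\epsilon}I_\beta(\Phi,\xi).
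\end{equation}
The same identity holds for $\Phi'$.

If $\beta\neq 0$ contributes to either sum, then $\beta$ is a value of $\Phi-\xi$ or of
$\Phi'-\xi$. Thus $\beta\perp\s$, and so $\beta\notin\s$. Hence either $G_\beta\ne G$, or
$\beta\in\g^G$ acts non-trivially on $M$. In the second case $\dim M^\beta<\dim M$, because $M/G$
is connected. In both cases the induction hypothesis applies to $(G_\beta,M^\beta)$. By
(\ref{eq:descent}) the sums over $\beta\ne0$ for $\Phi$ and $\Phi'$ agree, and (\ref{eq:wall})
gives $\delta(\xi)=\delta(\xi_0)$.

\medskip
\emph{The function $\delta$ has a zero.} Let $\xi_*$ minimize $|p\xi|$ on $\mathcal A$. Then
$\xi_*\in\Omega$ and $p\xi_*\in\g^G$. For every $\eta\in\g^G\cap\s^\perp$, minimality gives
$\langle p\xi_*,\eta\rangle=\langle p\xi_*,p\eta\rangle=0$. Hence $p\xi_*\in\s$, so $p\xi_*$ acts
trivially on $M$. It follows that
$$
C\cap\Phi^{-1}(\xi_*)\subset Z^r_{p\Phi},\qquad C\cap\Phi'^{-1}(\xi_*)\subset Z^r_{p\Phi'} .
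$$
By (c), these two fibres coincide and $\Phi=\Phi'$ near them. Thus $\delta(\xi_*)=0$.

Since $\mathcal A\cap\Omega$ is connected, $\delta$ vanishes identically.
\end{proof}

\subsection{Changing the moment map}

\begin{lem}\label{lem:modify}
Let $\Phi$ be an abstract moment map, proper on $C$, such that $Z^r_{p\Phi}$ is compact. There is
an abstract moment map $\Phi'$, $r$-equivalent to $\Phi$, such that $Z^r_{p\Phi'}=Z^r_{p\Phi}$ and
$C\cap\{|p\Phi'|\le r\}$ is compact.
\end{lem}

\begin{proof}
Write $\kappa=\kappa_{p\Phi}$. Let $V$ be a relatively compact invariant open neighbourhood of
$Z^r_{p\Phi}$. The field $\kappa$ has no zero on the closed set
$D=(C\setminus V)\cap\{|p\Phi|\le r\}$. By a partition of unity, choose a smooth invariant function
$f\ge0$ which vanishes near $Z^r_{p\Phi}$ and satisfies $2f|\kappa|^2>r^2$ on $D$. Define $\Phi'$ by
$$
\langle\Phi',X\rangle=\langle\Phi,X\rangle+f\,(\kappa,X_M),\qquad X\in\g .
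$$
Then (a) holds, so $\Phi'$ is an abstract moment map.

Put $u=p\Phi'-p\Phi$. We have $\langle u,p\Phi\rangle=f|\kappa|^2$, and hence
$$
|p\Phi'|^2\ge|p\Phi|^2+2f|\kappa|^2 .
$$
So $C\cap\{|p\Phi'|\le r\}$ is contained in $V$, and is compact. This gives (b).

If $\kappa(m)=0$, then $\Phi'(m)=\Phi(m)$. Conversely, suppose that $p\Phi'(m)\cdot m=0$. At $m$ we
then have $\langle u,p\Phi'\rangle=0$, so $|u|^2=-f|\kappa|^2$. This forces $f\kappa=0$ at $m$,
and again $\Phi'(m)=\Phi(m)$. Therefore $Z^r_{p\Phi'}=Z^r_{p\Phi}$, and (c) holds.
\end{proof}

\subsection{Changing the scalar product}

We now prove Theorem \ref{theo:ideal}. Put
$$
a=c+c_G+\|\pi\|_\h,\qquad R=c+c_G+\|\pi\|,
$$
and, for $0\le t\le1$,
$$
A_t=p+t(1-p),\qquad\psi_t=A_t\Phi .
$$
The function $|p\Phi|$ takes finitely many values on $Z^r_{p\Phi}$. By Lemma \ref{lem:estimate},
the sets $Z_\beta(p\Phi)$ with $|\beta|>a$ do not contribute to the multiplicity of $\pi$. After
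decreasing $r$ slightly, we may therefore assume that $|p\Phi|<r$ on $Z^r_{p\Phi}$.

\medskip
\emph{Step 1: the integer $[\pi:\qfor_G(M,\E,\psi_t)]$ is independent of $t\in(0,1]$.}
Each such $\psi_t$ is proper on $C$. Fix $t_0\in(0,1]$, and choose $\ell>R$ which is not a value
of $|\psi_{t_0}|$ on $Z_{\psi_{t_0}}$. Let $U=\{|\psi_{t_0}|<\ell\}$. For $t$ close to $t_0$, the
set $Z_{\psi_t}$ misses $\partial U$. Moreover $|\psi_t|>R$ outside $U$, since
$|\psi_t|\ge\min(1,t/t_0)|\psi_{t_0}|$. By Lemma \ref{lem:estimate}, the integer in question is
the multiplicity of $\pi$ in $\Q_G(M,\E,\psi_t,Z_{\psi_t}\cap U)$. By (P1) it is constant near
$t_0$.

\medskip
\emph{Step 2: for small $t>0$, only elements $\beta\in\Omega$ contribute.}
Suppose that $\pi$ occurs in the term of $\qfor_G(M,\E,\psi_t)$ indexed by
$\beta=\beta_1+\beta_2$, where $\beta_1=p\beta$. If $\psi_t(m)=\beta$, then
$\Phi(m)=\beta_1+t^{-1}\beta_2$. So Lemma \ref{lem:estimate} gives
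$$
|\beta_1|^2+t^{-1}|\beta_2|^2\le a|\beta_1|+R|\beta_2| .
$$
Hence $|\beta_1|(|\beta_1|-a)\le tR^2/4$. When $tR^2/4<r(r-a)$, this implies $|\beta_1|<r$.

\medskip
\emph{Step 3: replacing $\Phi$ by $\Phi'$.}
Take $\Phi'$ as in Lemma \ref{lem:modify}, and put $\psi'_t=A_t\Phi'$. For $t>0$, consider the
invariant scalar product $\langle X,Y\rangle_t=\langle A_t^{-1}X,Y\rangle$. It has the same
restriction to $\h$ as the original one, and the same orthogonal projection onto $\h$. We have
$\langle\psi_t,X\rangle_t=\langle\Phi,X\rangle$ and $p\psi_t=p\Phi$, and likewise for $\psi'_t$.
So $\psi_t$ and $\psi'_t$ are $r$-equivalent abstract moment maps for this scalar product, and
Proposition \ref{prop:walls} applies to them.

\medskip
\emph{Step 4: letting $t$ tend to $0$.}
Let $U'=\{|p\Phi'|<r\}$. The set $\overline{U'}\cap C$ is compact, and $Z_{\psi'_0}$ misses
$\partial U'$. Hence $Z_{\psi'_t}$ misses $\partial U'$ for all small $t$. For small $t>0$ we obtain
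\begin{align*}
\big[\pi:\qfor_G(M,\E,\Phi)\big]
&=\sum_{\beta\in\Omega}\big[\pi:\Q_G(M,\E,\psi_t,Z_\beta(\psi_t))\big] &&[1]\\
&=\big[\pi:\Q_G(M,\E,\psi'_t,Z_{\psi'_t}\cap U')\big] &&[2]\\
&=\big[\pi:\Q_G(M,\E,p\Phi',Z^r_{p\Phi'})\big] &&[3]\\
&=\big[\pi:\Q_G(M,\E,p\Phi,Z^r_{p\Phi})\big]. &&[4]
\end{align*}
Steps 1 and 2 give $[1]$, Step 3 gives $[2]$, and (P1) gives $[3]$. For $[4]$, the two sets are
equal and $\Phi=\Phi'$ near them. This proves Theorem \ref{theo:ideal}. \qed

\section{Functoriality relative to a subgroup}

We return to the data of the introduction: $\E$ has no potential, and $\Phi:M\to\kk$ is a proper
moment map for $\E$, of defect $c$. We prove part (2) of Theorem \ref{theo:intro} in the following
form. Part (1) follows by letting $r$ tend to infinity.

\begin{theo}\label{theo:main}
There is a constant $c_*$, depending only on $c$ and on $K$ with its scalar product, such that the
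following holds. Let $H\subset K$ be closed, let $W\in\widehat H$, and suppose that $Z_H^r$ is
compact for some $r>\|W\|+c_*$. Then $W$ has finite multiplicity in $\qfor_K(M,\E)$, and
\begin{equation}\label{eq:main}
\big[W:\qfor_K(M,\E)|_H\big]=\big[W:\Q_H(M,\E,\Phi_H,Z_H^r)\big].
\end{equation}
\end{theo}

Let $L\subset K$ be the stabilizer of $\rho$. It meets every connected component of $K$, and
$L\cap K_0=T$. Write $\kk=\tg\oplus\q$ and $\Phi=\Phi_\tg+\Phi_\q$. Let $\n$ be the space $\q$ with
the complex structure whose $T$-weights are the positive roots. This structure is $L$-invariant, so
$K$ acts holomorphically on the flag manifold
$$
F=K/L=K_0/T .
$$
Both $\bigwedge\n$ and $\bigwedge\overline\n$ are graded Clifford modules over $\q$. Let
$\chi\in R(K)$ be the index of the Clifford bundle
$K\times_L(\bigwedge\n\otimes\bigwedge\overline\n)$ on $F$, where $\q$ acts on the first factor.
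By the Hodge decomposition, and since $F$ has no odd cohomology,
$$
\chi=\sum_{i,j}(-1)^{i+j}H^j(F,\Omega_F^i)=H^*(F,\C).
$$

\begin{lem}\label{lem:chi}
It is enough to prove Theorem \ref{theo:main} with $\qfor_K(M,\E)$ and $\Q_H(M,\E,\Phi_H,Z_H^r)$
both multiplied by $\chi$.
\end{lem}

\begin{proof}
The group $K_0$ acts trivially on $H^*(F,\C)$. The group $L$ permutes the Schubert classes and
fixes the class of a point. So $\chi$ is a character of $K/K_0$ whose values $a_1,\dots,a_l$ are
positive integers. Expanding $\prod_j(\chi-a_j)=0$ gives $\chi'\in R(K/K_0)$ and an integer
$N\ge1$ with $\chi\chi'=N$.

Multiplication by an element of $R(K/K_0)$ preserves blocks. Every constituent $W'$ of
$W\otimes\chi'^*$ satisfies $\|W'\|\le\|W\|$. Apply the modified statement to these $W'$, form the
corresponding linear combination, and divide by $N$.
\end{proof}

\subsection{An auxiliary manifold}

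The group $K$ acts on $T$ through $K/K_0=L/T$. We form
$$
\wt K=T\rtimes K,\qquad\wt L=T\rtimes L .
$$
The identity component of $\wt K$ is $T\times K_0$. Its Lie algebra is $\tg\oplus\kk$, with the
direct sum scalar product, and both summands are $\wt K$-invariant. We have $\wt K/\wt L=F$, and
there are two surjective homomorphisms
$$
\mu,\nu:\wt L\to L,\qquad\mu(t,l)=tl,\quad\nu(t,l)=l .
$$

On the $L$-manifold $M$, consider the Clifford bundle $\E'=\bigwedge\overline\n\otimes\E$. We give
it the potential $b=i\,\cl(\Phi_\q)$, acting on the first factor, with support $C=\Phi^{-1}(\tg)$.
The map $\Phi_\tg$ is a moment map for $\E'$, and it is proper on $C$. So we may write
$$
\qfor_L(M,\E',\Phi_\tg)=\sum_{\tau\in\widehat L}n_\tau\,\tau .
$$

Now let $\wt L$ act on $M$ through $\mu$, and define
$$
\wt M=\wt K\times_{\wt L}M,\qquad
\wt\E=\wt K\times_{\wt L}\big(\nu^*{\textstyle\bigwedge}\n\otimes\mu^*\E'\big),\qquad
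\wt\Phi[g,m]=g\cdot\big(\Phi_\tg(m),\Phi_\tg(m)\big).
$$
The invariant connection on $\wt K\to F$ gives $T\wt M=\wt K\times_{\wt L}(\nu^*\q\oplus TM)$. Thus
$\wt\E$ is a Clifford bundle, with the potential induced by $b$ and with support
$\wt C=\wt K\times_{\wt L}C$. We write $\wt\Phi=(\wt\Phi_T,\wt\Phi_K)\in\tg\oplus\kk$.

\begin{lem}\label{lem:aux}
$\bullet$ $\wt\Phi$ is a moment map for $\wt\E$, with a defect $\tilde c$ that depends only on $c$
and $K$.

$\bullet$ The map $[k,m]\mapsto(kL,km)$, for $k\in K$, identifies the $K$-manifold $\wt M$ with
$F\times M$. At a point $(x,m)\in\wt C$ we have $\wt\Phi_K=\Phi(m)$ and $|\wt\Phi_T|=|\Phi(m)|$. In
particular $\wt\Phi_T$ is proper on $\wt C$.
\end{lem}

\begin{proof}
Let $X\in\tg\oplus\kk$. The point $[g,m]$ belongs to $\wt M^X$ exactly when $X'=g^{-1}X$ lies in
$\tg\oplus\tg$ and $m\in M^{\mu(X')}$. In that case
$$
\langle\wt\Phi[g,m],X\rangle=\langle\Phi(m),\mu(X')\rangle .
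$$
The orbit of $X$ meets $\tg\oplus\tg$ in a finite set, so $X'$ is locally constant as a function of
such pairs $(g,m)$. Hence $\wt\Phi$ is an abstract moment map.

The fibre of $\dd_X\wt\E$ at $[g,m]$ is isomorphic to the tensor product of $(\dd_{\mu(X')}\E)_m$
with an $X'$-stable subspace of $\nu^*\bigwedge\n\otimes\mu^*\bigwedge\overline\n$. Since
$|\mu(X')|\le\sqrt2\,|X|$, we may take
$\tilde c=\sqrt2\,c+\|\nu^*\bigwedge\n\otimes\mu^*\bigwedge\overline\n\|$.

The second point holds because $\Phi=\Phi_\tg$ on $C$.
\end{proof}

We set $c_*=\tilde c+c_{\wt K}$. Given a closed subgroup $H\subset K$, let
$$
G=T\rtimes H\subset\wt K .
$$
The point of the construction is that both $\tg$ and $\h$ are $G$-invariant subspaces of
$\g=\tg\oplus\h$, whatever the position of $H$ in $K$. The moment map
$\wt\Phi_G=(\wt\Phi_T,\wt\Phi_H)$ is proper on $\wt C$, so we can form
$$
\mathbf Q=\qfor_G(\wt M,\wt\E,\wt\Phi_G)\in\hat R(G).
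$$
We compute $\mathbf Q$ twice, applying Theorem \ref{theo:ideal} first to $\tg$ and then to $\h$.

\subsection{First computation}

For $\tau\in\widehat L$, put
$$
V_\tau=\Ind_{\wt L}^{\wt K}\big(\nu^*{\textstyle\bigwedge}\n\otimes\mu^*\tau\big).
$$
This is the index of the Dolbeault complex of $F$ with coefficients in the homogeneous bundle of
fibre $\mu^*\tau$, so $V_\tau\in R(\wt K)$. The $T$-weights of $\tau$ form a single $L$-orbit
$o(\tau)$. For an $L$-orbit $o$ of weights, define the finite sum
$$
\mathbf V_o=\sum_{o(\tau)=o}n_\tau V_\tau\ \in R(\wt K).
$$
It does not depend on $H$, and it has two properties.
\begin{itemize}
\item[(i)] The normal subgroup $T\subset\wt K$ acts trivially on $F$, so its weights on
$\mathbf V_o$ lie in $o$. Hence the restrictions $\mathbf V_o|_G$, for distinct $o$, have no
constituent in common.
\item[(ii)] By the Borel--Weil--Bott theorem \cite{B}, $\mathbf V_o|_K$ lies in the single block
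$\Oc(o)=K(\lambda+\rho)$, where $\lambda\in o$. Each block arises from finitely many $o$.
\end{itemize}

\begin{prop}\label{prop:first}
We have $\mathbf Q=\sum_o\mathbf V_o|_G$.
\end{prop}

\begin{proof}
Since $\wt\Phi_T$ is proper on $\wt C$, Theorem \ref{theo:ideal} for the subspace $\tg$ gives
$$
\mathbf Q=\lim_{r\to\infty}\Q_G(\wt M,\wt\E,\wt\Phi_T,Z^r_{\wt\Phi_T}).
$$
The map $\wt\Phi_T$ is $\wt K$-equivariant. By (P2), the index on the right is the restriction to
$G$ of the corresponding $\wt K$-index. On the fibre $M\subset\wt M$, the vector field of
$\wt\Phi_T$ is that of $\Phi_\tg$. So by (P4) the $\wt K$-index is
$$
\Ind_{\wt L}^{\wt K}\Big(\nu^*{\textstyle\bigwedge}\n\otimes
\mu^*\Q_L(M,\E',\Phi_\tg,Z^r_{\Phi_\tg})\Big)=\sum_\tau n^r_\tau V_\tau ,
$$
where $n^r_\tau=[\tau:\Q_L(M,\E',\Phi_\tg,Z^r_{\Phi_\tg})]$. For each $\tau$ we have
$n^r_\tau=n_\tau$ when $r$ is large. A given irreducible $G$-module occurs in $V_\tau|_G$ for only
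finitely many $\tau$, as one sees from its $T$-weights. We may therefore pass to the limit term by
term.
\end{proof}

\subsection{Second computation}

\begin{prop}\label{prop:second}
Let $W\in\widehat H$, and suppose that $Z_H^r$ is compact for some $r>\|W\|+c_*$. Then only finitely
many $\pi\in\widehat G$ contain $W$ and occur in $\mathbf Q$, and
$$
\sum_{\pi\in\widehat G}[\pi:\mathbf Q]\,[W:\pi|_H]
=\big[W:\Q_H(M,\E,\Phi_H,Z_H^r)\otimes\chi\big].
$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:aux}, the set $\wt Z=Z^r_{\wt\Phi_H}$ is a closed subset of $F\times Z_H^r$, so it
is compact. If $\pi\in\widehat G$ contains $W$, then $\pi$ is spanned by the translates of $W$. As
$\h$ is $G$-invariant, it follows that $\|\pi\|_\h=\|W\|$. Theorem \ref{theo:ideal} for the subspace
$\h$ thus gives, for all these $\pi$ at once,
$$
[\pi:\mathbf Q]=\big[\pi:\Q_G(\wt M,\wt\E,\wt\Phi_H,\wt Z)\big].
$$
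The subgroup $H_0$ is normal in $G$. By (P2), the finiteness assertion follows, and the sum in the
statement is the multiplicity of $W$ in $\Q_H(\wt M,\wt\E,\wt\Phi_H,\wt Z)$. It remains to prove that
\begin{equation}\label{eq:chi}
\Q_H(\wt M,\wt\E,\wt\Phi_H,\wt Z)=\Q_H(M,\E,\Phi_H,Z_H^r)\otimes\chi .
\end{equation}

Choose an $H$-invariant open set $U\subset M$ with $U\cap Z_H=Z_H^r$. Under the identification
$\wt M=F\times M$, the bundle $\wt\E$ becomes the exterior product of
$K\times_L(\bigwedge\n\otimes\bigwedge\overline\n)$ with $\E$. We deform the symbol on $F\times U$ in
four steps.
\begin{enumerate}
\item Move $\wt\Phi_H$ linearly to the map $(x,m)\mapsto\Phi_H(m)$. The two maps agree on $\wt C$.
\item The connection and the product structure give two $K$-invariant splittings
$T\wt M\simeq TF\oplus TM$. Interpolate linearly between them. This deforms the metric and the
Clifford action into the product ones.
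\item Scale the potential to $0$.
\item The vector field is now $(\kappa_F,\kappa_M)$, where $\kappa_M=\kappa_{\Phi_H}$. Scale
$\kappa_F$ to $0$.
\end{enumerate}
At every stage, the symbol is invertible on $T_H(F\times U)$ outside the compact set $F\times Z_H^r$.
This is clear for the first three steps. In the fourth, a characteristic vector has the form
$(s\kappa_F,\kappa_M)$ with $s\ge0$. If it is orthogonal to the orbit, it is orthogonal to
$(\kappa_F,\kappa_M)$, so it vanishes and $\kappa_M=0$.

The final symbol is the product of $\sigma_{\Phi_H}$ with the elliptic symbol on $F$ whose index is
$\chi$. Now (P1) and (P3) give (\ref{eq:chi}).
\end{proof}

\medskip

We can now prove Theorem \ref{theo:main}. Let $H$, $W$ and $r$ be as in its statement. Propositions
\ref{prop:first} and \ref{prop:second}, together with (i), give
\begin{equation}\label{eq:H}
\sum_o\big[W:\mathbf V_o|_H\big]=\big[W:\Q_H(M,\E,\Phi_H,Z_H^r)\otimes\chi\big],
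\end{equation}
with finitely many non-zero terms on the left. Since $\Phi$ is proper, we may apply this to $K$
itself, for every irreducible module and every large $r$. We get
$\sum_o\mathbf V_o|_K=\qfor_K(M,\E)\otimes\chi$. By (ii), this says that for each $\Oc$
\begin{equation}\label{eq:K}
\big(\qfor_K(M,\E)\otimes\chi\big)_\Oc=\sum_{\Oc(o)=\Oc}\mathbf V_o|_K .
\end{equation}
Restrict (\ref{eq:K}) to $H$ and compare with (\ref{eq:H}). We find that $W$ has finite multiplicity
in $\qfor_K(M,\E)\otimes\chi$, and that this multiplicity is the right hand side of (\ref{eq:H}).
By Lemma \ref{lem:chi}, Theorem \ref{theo:main} is proved, and with it Theorem \ref{theo:intro}. \qed

\section{Consequences and examples}

The first consequence contains the multiplicativity theorem of \cite{HS}, in which one factor is
compact.

\begin{coro}\label{coro:product}
For $j=1,2$, let $\Phi_j$ be a proper moment map for a Clifford bundle $\E_j$ on a $K$-manifold
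$M_j$. Suppose that $\Phi_1+\Phi_2$ is proper on the zero set of its Kirwan vector field in
$M_1\times M_2$. Then
$$
\qfor_K(M_1\times M_2,\E_1\boxtimes\E_2)=\qfor_K(M_1,\E_1)\otimes\qfor_K(M_2,\E_2),
$$
where the right side is the restriction of the exterior product to the diagonal of $K\times K$.
\end{coro}

\begin{proof}
The map $(\Phi_1,\Phi_2)$ is a proper moment map for $K\times K$. By (P3), applied to each
$Z_{\beta_1}(\Phi_1)\times Z_{\beta_2}(\Phi_2)$, the formal quantization for $K\times K$ is the
exterior product. Apply Theorem \ref{theo:intro} to the diagonal subgroup.
\end{proof}

\begin{coro}\label{coro:vanish}
Let $K$ be connected and $\Phi$ proper. If $Z_H=\emptyset$ for some closed subgroup $H$, then
$\qfor_K(M,\E)=0$.
\end{coro}

\begin{proof}
We have $Z_{\wt\Phi_H}=\emptyset$, so $\mathbf Q=0$ by Theorem \ref{theo:ideal}. By Proposition
\ref{prop:first} and (i), every $\mathbf V_o$ has virtual dimension $0$. By (ii), $\mathbf V_o|_K$
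is a multiple of one irreducible module, so it vanishes. Now use (\ref{eq:K}), in which $\chi$ is a
positive integer.
\end{proof}

When $\Phi_H$ is proper, the grouping into blocks is unnecessary even for disconnected $K$.

\begin{prop}\label{prop:strong}
If $\Phi_H$ is proper, each $W\in\widehat H$ is contained in only finitely many of the
$\pi\in\widehat K$ that occur in $\qfor_K(M,\E)$.
\end{prop}

\begin{proof}
Let $\lambda$ be a highest weight of $\pi|_{K_0}$, and let $L_\lambda$ be its stabilizer in $L$. On
$P_\pi=K/L_\lambda$, twist the Dolbeault bundle by the homogeneous bundle whose fibre is the space of
highest weight vectors of weight $\lambda$ in $\pi$. By the Borel--Weil theorem the index is $\pi$.
The map $kL_\lambda\mapsto k\lambda$ is a moment map of defect $0$.

If $\pi$ contains $W$, Lemma \ref{lem:estimate} for the action of $H$ on $P_\pi$ gives a point
$\xi\in K\lambda$ whose projection to $\h$ has norm at most $c_K+\|W\|$. If $\pi$ occurs in
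$\qfor_K(M,\E)$, then by Corollary \ref{coro:product} the trivial module occurs in the quantization
of $M\times P_{\pi^*}$. Lemma \ref{lem:estimate} and equivariance then give $m\in M$ with
$|\Phi(m)-\xi|\le c+c_K$. Hence $|\Phi_H(m)|\le c+2c_K+\|W\|$. So $m$ stays in a compact set, and
$|\lambda|$ is bounded.
\end{proof}

The first example below lies outside the scope of \cite{P18}, although the groups are connected and
the bundle is $\spinc$. The other two show the limits of Theorem \ref{theo:intro}.

\begin{exam}
Let $K=U(1)^2$ act on $M=\C^2$, let $\E=\bigwedge\C^2$, and let $H$ be the diagonal circle. Put
$x=|z_1|^2$ and $y=|z_2|^2$. Choose $\theta\in C_c^\infty((0,\infty))$ with $0\le\theta\le1$ and
$\theta(1)=1$. The map
$$
\Phi=\big(\tfrac12+x-\tfrac12x\theta(y),\ \tfrac12+y-\tfrac12x\theta(y)\big)
$$
comes from an invariant connection on $\det\E$, since $\Phi_j-\frac12$ is a smooth multiple of
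$|z_j|^2$. We have
$$
\Phi_1-\Phi_2=x-y,\qquad\Phi_1+\Phi_2=1+y+x(1-\theta(y)).
$$
So $\Phi$ is proper. The map $\Phi_H$ is constant on $\{y=1\}$, so it is not proper. But
$Z_H=\{0\}$, and Theorems \ref{theo:intro} and \ref{theo:loc} give
$\qfor_K(M,\E)|_H=\sum_{k\ge0}(k+1)\,t^{k+2}$.
\end{exam}

\begin{exam}\label{ex:sharp}
Let $K=U(1)^2$ act on $M=U(1)\times(-1,1)$ by multiplication by $t_1t_2^{-1}$ on the first factor.
Let $\E$ be the translation invariant spin bundle, twisted by the character $t_1t_2$. Then
$\Phi(z,s)=(1+s,1-s)$ is a $\spinc$ moment map, and it is not proper. The set $Z_K=\{s=0\}$ is
compact, and
$$
\qfor_K(M,\E)=\pm\sum_{n\in\Z}t_1^{1+n}t_2^{1-n}.
$$
For $H=U(1)\times\{1\}$ we have $Z_H=\emptyset$, so $\qfor_H(M,\E)=0$. The restriction of
$\qfor_K(M,\E)$ to $H$ is admissible but not zero. Thus properness of $\Phi$ cannot be replaced by
compactness of $Z_K$.
\end{exam}

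\begin{exam}\label{ex:blocks}
Let $K_1=U(1)^2\rtimes\Z/2$, where the involution exchanges the two factors. It acts on
$\Sigma=\C/(\Z+i\Z)$ as follows: $(t_1,t_2)$ translates by $\frac1{2\pi}\arg(t_1/t_2)$, and the
involution acts by $z\mapsto-z$. Twist the Dolbeault bundle of $\Sigma$ by the character
$\gamma=t_1t_2$, taken to be trivial on the involution. The index is $\gamma(1-\mathrm{sgn})$, where
$\mathrm{sgn}$ is the non-trivial character of $\Z/2$, and the constant $(1,1)$ is a moment map.

Take $K=K_1\times U(1)$ and $M=\Sigma\times T^*U(1)$, with the product Clifford bundle $\E$. The
moment map is proper, and
$$
\qfor_K(M,\E)=\pm\sum_{n\in\Z}\gamma\,(1-\mathrm{sgn})\boxtimes t_3^n .
$$
Let $H$ be the first circle of $K_1$. Then $Z_H=\emptyset$, and each block restricts to $0$, in
agreement with Theorem \ref{theo:intro}. However, infinitely many irreducible constituents restrict
to the same character of $H$. So, for disconnected $K$, Theorem \ref{theo:intro} does require the
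grouping into blocks, and Corollary \ref{coro:vanish} fails.
\end{exam}

\end{document}
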